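\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Diff}{\mathrm{Diff}_\partial}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hq}{/\!\!/}
\newcommand{\oH}{\overline{H}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bZ}{\mathbb{Z}}

\title[Labelled arcs and homological stability]{Labelled arcs and homological
stability\\ for moduli spaces of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Randal-Williams' homological stability theorem for
moduli spaces of surfaces with tangential structure. We resolve by arcs along
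which the structure has been trivialised, and use the hypothesis on path
components to cone off cycles in the resulting complex. The same induction
treats orientable and non-orientable surfaces. It recovers the original
stability ranges, up to a shift by one in the non-orientable range which in
general cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\Gamma_{g,b}$ be the mapping class group of an oriented surface of genus
$g$ with $b$ boundary circles. Harer \cite{H} discovered that its homology in a
given degree does not depend on $g$ or $b$ once $g$ is large. Ivanov \cite{I}
and Boldsen \cite{B} lowered the genus required, Wahl \cite{W} proved the
analogue for non-orientable surfaces, and Cohen and Madsen \cite{CM} treated
surfaces mapping to a simply connected space. Randal-Williams \cite{RW} then
brought these results under one theorem: for surfaces with any tangential
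structure, stability of path components implies stability of homology.

Since then Harr, Vistrup and Wahl \cite{HVW} have found a shorter route to
stability for $\Gamma_{g,b}$ with $b>0$, and cellular $E_2$-algebras have given
finer information about particular structures \cite{GKRW,Sie,V}. For a general
structure we know of no proof other than the original one. Our aim is to give a
simpler one.

\subsection{Moduli spaces of surfaces}

Surfaces are smooth, compact and connected. Fix a map $\theta\colon B\to BO(2)$
with $B$ path connected. A \emph{$\theta$-structure} on a surface $S$ is a
bundle map $TS\to\theta^*\gamma_2$. Given a $\theta$-structure along
$\partial S$, the \emph{boundary condition}, let $\Bun(S)$ be the space of its
extensions to $S$, and form the Borel construction
\[ \M(S):=\Bun(S)\hq\Diff(S). \]
The boundary condition is omitted from the notation. Changing it by a homotopy
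changes $\M(S)$ by an equivalence. We consider two cases.
\begin{enumerate}
\item[$(+)$] The bundle $\theta^*\gamma_2$ and the surfaces are oriented, and
bundle maps and diffeomorphisms preserve orientations.
\item[$(-)$] The surfaces are non-orientable, with genus counted in copies of
$\mathbb{RP}^2$. We may assume that $\theta^*\gamma_2$ is non-orientable, since
otherwise every $\M(S)$ is empty.
\end{enumerate}
Let $\Fr$ be the space of frames of $\theta^*\gamma_2$, taken to be positively
oriented in case $(+)$. It is path connected in both cases. Fix $e\in\Fr$.

\subsection{Stabilisation}

If $S'$ is obtained from $S$ by gluing on a cobordism with $\theta$-structure,
there is a \emph{stabilisation map} $\M(S)\to\M(S')$. Suppose that $S$ has
genus $g$ and that the cobordism has a single handle. We denote the map by
$\alpha(g)$ for a $1$-handle joining two boundary circles, by $\beta(g)$ for a
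$1$-handle splitting one circle into two, by $\mu(g)$ for a twisted $1$-handle
attached to one circle, and by $\gamma(g)$ for a $2$-handle. Say that $H_d$
\emph{stabilises} if there is a genus beyond which every stabilisation map is
an isomorphism on $H_d$.

\begin{thm}[Randal-Williams]\label{thm:qual}
In each of the cases $(+)$ and $(-)$, if $H_0$ stabilises then $H_d$ stabilises
for every $d$.
\end{thm}

\subsection{Quantitative results}\label{sec:quant}

Theorem \ref{thm:main} gives explicit ranges. Suppose for example that $\Fr$ is
simply connected, as it is for $B=BSO(2)\times Y$ or $BO(2)\times Y$ with $Y$
simply connected. The ranges are then as follows.
\begin{enumerate}
\item[$(+)$] The map $\alpha(g)$ is onto for $3*\le 2g+1$ and an isomorphism
for $3*\le 2g-2$. The maps $\beta(g)$ and $\gamma(g)$ are isomorphisms for
$3*\le 2g$, and $\gamma(g)$ is onto for $3*\le 2g+3$.
\item[$(-)$] All four maps are isomorphisms for $3*\le g-4$, and $\mu(g)$ and
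$\gamma(g)$ are onto for $3*\le g-1$.
\end{enumerate}

For general $\theta$, Theorem \ref{thm:main} contains the orientable theorem
\cite[Theorem 7.1]{RW}. It also contains the non-orientable theorem
\cite[Theorem 7.2]{RW}, without the extra hypothesis made there on $\alpha$ and
$\beta$, with one exception. When the parameters of that theorem satisfy $k'=1$
or $h'=k'=2$, we may need the genus to be larger by one.

For $k'=1$ the printed range is false. With $B=BO(2)$ it says that $\mu(6)$ is
an isomorphism on $H_1$. But the mapping class group of a non-orientable
surface with at most one boundary circle has abelianisation $(\bZ/2)^2$ in
genus $6$ and $\bZ/2$ in genus $7$ (see \cite{Ko,Sz}). The discrepancy comes
from \cite[Theorem A.2]{RW}, whose genus $1$ case requires an arc in a M\"obius
band with non-orientable complement. The same theorem is used for $h'=k'=2$,
and we do not know whether the printed range holds in that case.

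\subsection{Remarks on the proof}

The argument of \cite{RW} resolves a stabilisation map by arcs carrying
arbitrary $\theta$-structures. Its main difficulty is to show that a composite
of $k$ maps of pairs vanishes on relative homology. This requires a model in
which gluings commute strictly, two compatible factorisations of a cobordism,
and control of the loop of cobordisms that they determine. A comparison of
spectral sequences and an induction on four statements complete the orientable
case, and the non-orientable case needs two further inductions of this kind.

We keep Randal-Williams' idea of iterating $k$ times, but apply it to an arc
complex. Our arcs are labelled by a trivialisation of the $\theta$-structure. A
cycle of labelled arcs can be moved off $k$ unlabelled arcs. Near those we find
one more labelled arc, which cones the cycle off. This is Proposition
\ref{prop:key}, and it replaces the whole analysis of maps of pairs. Stability
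then follows by Quillen's standard argument. The maps $\alpha$ and $\beta$ for
non-orientable surfaces are reduced directly to $\mu$.

Several ingredients are borrowed. Disordered arcs and the grading by Euler
characteristic are from \cite{HVW}, and their non-orientable counterpart is the
palindromic complex of \cite[Appendix A]{RW}. Labelling by paths to a standard
structure follows \cite[\S 7]{GRW} and \cite{Kr}. Lemma \ref{lem:tails} is the
link argument of \cite[\S 2.1]{HV} in homological form. Stabilising by
infinitely many M\"obius bands is due to Wahl \cite{W}, and the resolution used
for closed surfaces is from \cite[\S 11]{RW}. Beyond standard topology, we
quote only Gramain's theorem on spaces of arcs and the results of Harer and
Wahl in Theorem \ref{thm:input}. These are also inputs to \cite{RW}. No result
of \cite{RW} or \cite{HVW} is used in the proofs.

\subsection{Outline}

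Section \ref{sec:prelim} collects general tools and Section \ref{sec:res}
constructs the resolution. Section \ref{sec:thm} states the quantitative
theorem and compares it with \cite{RW}. Its three parts are proved in Sections
\ref{sec:basic}, \ref{sec:nonor} and \ref{sec:closed}. The appendix treats
unlabelled arcs.

\section{Semi-simplicial spaces and simplicial complexes}\label{sec:prelim}

We index an augmented semi-simplicial space by the number of vertices, so that
it consists of spaces $X_p$ for $p\ge0$ and faces
$d_1,\dots,d_p\colon X_p\to X_{p-1}$. Let $TX$ be the total complex of singular
chains, with $C_q(X_p)$ in degree $p+q$. If the maps $X_p\to X_0$ are
fibrations with fibres $W_p$, there is a Serre spectral sequence, with local
coefficients,
\begin{equation}\label{eq:serre}
H_s(X_0;H_t(TW))\Longrightarrow H_{s+t}(TX).
\end{equation}
Accordingly, for a simplicial complex $Y$ we put
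$\oH_d(Y):=\widetilde H_{d-1}(Y)$. This is computed by the augmented chain
complex, with a simplex $\sigma$ placed in degree $|\sigma|$, its number of
vertices. Thus $\oH_0(Y)=0$ means that $Y$ is non-empty.

\subsection{Cutting}

Let $a$ be an ordered configuration of disjoint arcs in $S$, or of distinct
interior points with tangent frames. Write $S\setminus a$ for the complement of
an open regular neighbourhood. The \emph{type} of $a$ is the space $E$ of
configurations obtained from it by an element of $\Diff(S)$ and an isotopy.
(Our arcs will carry transverse vector fields, and their ends will move in
given boundary intervals. These are contractible choices.) By isotopy
extension, $(E\times\Bun(S))\hq\Diff(S)$ is equivalent to
$\Bun(S)\hq\Diff(S\setminus a)$. Restriction of $\theta$-structures to $a$ is a
$\Diff(S\setminus a)$-invariant fibration, so there is a homotopy fibre
sequence
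\begin{equation}\label{eq:cut}
\M(S\setminus a)\lra(E\times\Bun(S))\hq\Diff(S)\lra\Bun(a).
\end{equation}
Here $\Bun(a)$ is the space of $\theta$-structures on $TS|_a$ which are fixed
on $\partial S$, and its points determine the boundary condition of
$S\setminus a$.

\begin{lem}\label{lem:compare}
Let $S\subset S'$ be a stabilisation. Let $E_\bullet\subset E'_\bullet$ be
semi-simplicial spaces whose $p$th terms are unions of types of $p$-element
configurations in $S$ and $S'$. Put $X_p=(E_p\times\Bun(S))\hq\Diff(S)$, and
define $X'_p$ likewise. Suppose that for $1\le p\le d+1$ the inclusion
$E_p\subset E'_p$ is a bijection on types, and that
\[ H_q(\M(S'\setminus a),\M(S\setminus a))=0\qquad(q\le d+1-p) \]
for all $a\in E_p$ and all boundary conditions. Then
$H_d(\M(S'),\M(S))\to H_d(TX',TX)$ is injective.
\end{lem}

\begin{proof}
The relative Serre spectral sequence of \eqref{eq:cut} gives
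$H_q(X'_p,X_p)=0$ for $p\ge1$ and $p+q\le d+1$. So the quotient of the relative
total complex by its column $p=0$ has no homology in degree $d+1$.
\end{proof}

\subsection{Tails}

Suppose that each simplex $\sigma$ of a complex $Y$ has a chosen face
$t(\sigma)$, possibly empty, such that for $\rho\subset\sigma$ we have
$t(\rho)\subset t(\sigma)$, with equality if $t(\sigma)\subset\rho$. Call
$\tau$ a \emph{tail} if $t(\tau)=\tau$. For a tail $\tau$, let $Y_\tau$ consist
of the simplices $\rho$ disjoint from $\tau$ for which $\rho\cup\tau$ is a
simplex and $t(\rho\cup\tau)=\tau$. This is a subcomplex of $Y_\emptyset$.

\begin{lem}\label{lem:tails}
Suppose that $\oH_d(Y)=0$, and that $\oH_{d+1-|\tau|}(Y_\tau)=0$ for all tails
with $|\tau|\ge2$. Then $\oH_d(Y_\emptyset)$ is generated by the images of the
groups $\oH_d(Y_\tau)$, for tails with $|\tau|=1$.
\end{lem}

\begin{proof}
Let $Y^j$ consist of the simplices with $|t(\sigma)|\le j$. The chain complex
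of $(Y^j,Y^{j-1})$ is the sum, over tails with $|\tau|=j$, of the augmented
chain complexes of the $Y_\tau$ shifted up by $j$. Hence $\oH_d(Y^1)$ injects
into $\oH_d(Y)=0$. The connecting map
$\bigoplus_{|\tau|=1}\oH_d(Y_\tau)\to\oH_d(Y^0)$ is therefore onto, and up to
sign it is induced by the inclusions.
\end{proof}

\section{The resolution}\label{sec:res}

\subsection{Decorated surfaces}

Let $I_0$ and $I_1$ be disjoint directed intervals in $\partial S$. The
\emph{standard frame} is (inward, forward) along $I_0$ and (outward, backward)
along $I_1$. An \emph{arc} is an embedded path $a$ through the interior of $S$,
from an interior point of $I_0$ to one of $I_1$, with a vector field $\nu$
along it such that $(\dot a,\nu)$ is a frame everywhere and is standard at both
ends. A \emph{system} is a collection of disjoint arcs whose complement is
connected, and is non-orientable if $S$ is. We order its arcs along $I_0$, and
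call it \emph{disordered} if they have the same order along $I_1$.

Isotopy classes of systems are the simplices of a complex $\cA(S)$, and the
disordered ones form a subcomplex $D(S)$. For $\tau\in D(S)$, let $D_\tau$
consist of the $\sigma$ which precede $\tau$ and have
$\sigma\cup\tau\in D(S)$. We mark $S\setminus\tau$ by the initial segments of
$I_0$ and $I_1$, so that $D_\tau\cong D(S\setminus\tau)$.

\begin{defn}
In case $(+)$, we call $S$ \emph{decorated} if the standard frames are
positively oriented. In case $(-)$, we call it \emph{decorated} if $I_0$ and
$I_1$ lie on one boundary circle and are directed oppositely around it. All
$\theta$-structures on a decorated surface are required to send the standard
frames to $e$. If $u$ boundary circles miss $I_0\cup I_1$, the
\emph{complexity} of $S$ is
\[ n(S):=1-\chi(S)-u\ \text{ in case }(+),\qquad
   n(S):=-\chi(S)-u\ \text{ in case }(-). \]
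\end{defn}

For $S$ of genus $g$, the complexity in case $(+)$ is $2g$ or $2g+1$, according
as the intervals lie on one circle or two. In case $(-)$ it is $g-1$.

Cutting along one arc does not change $u$. Indeed, in case $(+)$ it either
joins the two marked circles or splits the marked circle into two marked ones,
and in case $(-)$ the arc is one-sided and the marked circle remains a single
circle. Cutting the arcs of $\tau\in D(S)$ from last to first, we find that
$S\setminus\tau$ is decorated and
\[ n(S\setminus\tau)=n(S)-|\tau|. \]
By the classification of surfaces, disordered systems of $p$ arcs exist for
each $p\le n(S)$. They form a single type, because the cut surfaces have the
same boundary, Euler characteristic and orientation behaviour.

We call the following stabilisation maps \emph{basic of complexity $n$}:
\[ (+)\quad\alpha(g),\ n=2g+2;\qquad(+)\quad\beta(g),\ n=2g+1;\qquad
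   (-)\quad\mu(g),\ n=g. \]
Up to equivalence, these are exactly the maps $\M(S\setminus a)\to\M(S)$ where
$S$ is decorated, $n(S)=n$, and the strip around a one-arc system $a$ is glued
in with the constant $\theta$-structure $e$. To put a basic map in this form,
let $a$ be the cocore of its handle and deform the $\theta$-structure on the
handle to the constant one.

\subsection{Labels}

Let $S$ be decorated and $\ell\in\Bun(S)$. The \emph{holonomy} of an arc is the
loop $\ell(\dot a,\nu)$ in $\Fr$, based at $e$. A \emph{label} is a based
nullhomotopy of this loop, and the arc is \emph{admissible} if it has one. Let
$E_p$ be the space of disordered systems of $p$ arcs. Let $W_p$ be the space of
triples consisting of $\ell\in\Bun(S)$, a system in $E_p$, and a label for each
of its arcs. Forgetting arcs makes
\[ X_p:=W_p\hq\Diff(S) \]
an augmented semi-simplicial space, with $X_0=\M(S)$. Each $X_p\to X_0$ is a
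fibration, whose fibre $W_p(\ell)$ is the space of labelled systems in
$(S,\ell)$.

\begin{lem}\label{lem:layers}
For $a\in E_p$, gluing in constant strips with constant labels gives a weak
equivalence $\M(S\setminus a)\to X_p$. Under these equivalences
$d_1\colon X_p\to X_{p-1}$ is a basic map of complexity $n(S)-p+1$.
\end{lem}

\begin{proof}
By definition $X_p$ is the homotopy fibre, over the constant loops, of the
holonomy map $(E_p\times\Bun(S))\hq\Diff(S)\to(\Omega\Fr)^p$. Now apply
\eqref{eq:cut}. The map $d_1$ glues back the arc $a_1$ of the decorated surface
$S\setminus(a_2\cup\dots\cup a_p)$.
\end{proof}

\begin{lem}\label{lem:faces}
For $p\le n(S)$, all faces $X_p\to X_{p-1}$ agree on homology.
\end{lem}

\begin{proof}
Fix $a\in E_p$ and $i<p$. The arcs $a_i$ and $a_{i+1}$, with the segments of
$I_0$ and $I_1$ between their ends, form a circle missing the other arcs. A
regular neighbourhood $A$ of this circle is an annulus. Because $a$ is
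disordered, $I_0$ and $I_1$ meet different boundary circles of $A$. Extend the
frames along the circle to a framing of $A$. Together with $e$, any framing
determines a $\theta$-structure.

Let $N\cong S\setminus a$ be the complement of $A$ and of strips around the
other arcs. Gluing in the framed annulus and constant strips gives the
equivalence $\M(N)\to X_p$. Let $Z$ be the space $X_1$ formed for the decorated
surface $A$, with framings in place of $\theta$-structures. Gluing also defines
a map
\[ \M(N)\times Z\lra X_{p-1}. \]
The faces $d_i$ and $d_{i+1}$ are its restrictions to two points of $Z$, given
by the arcs $a_{i+1}$ and $a_i$. By Lemma \ref{lem:layers}, $Z$ is the moduli
space of framings of a disc with a fixed boundary condition. This is path
connected, as $\pi_2(GL_2(\mathbb R))=0$.
\end{proof}

\subsection{The fibre}

Fix $\ell$. For a vertex $v$ of $D(S)$, let $W_v$ be the space of labelled arcs
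in the isotopy class $v$. Choose a simplicial complex $L_v$ with a weak
equivalence $L_v\to W_v$. It is non-empty exactly when $v$ is admissible. For a
subcomplex $D'\subset D(S)$, form the union of joins
\[ D'[L]:=\bigcup_{\{v_1,\dots,v_p\}\in D'}L_{v_1}*\dots*L_{v_p}. \]
This is the realisation of the semi-simplicial space which has
$L_{v_1}\times\dots\times L_{v_p}$ over each simplex of $D'$.

\begin{lem}\label{lem:fibre}
$H_*(TW_\bullet(\ell))\cong\oH_*(D(S)[L])$.
\end{lem}

\begin{proof}
Gramain \cite[Th\'eor\`eme 5]{G} proved that the space of embedded arcs between
two given boundary points of a surface has contractible components. Forgetting
one arc at a time, it follows that the space $E_\sigma$ of systems in an
isotopy class $\sigma$ is contractible. So $E_\sigma\to\prod_{v\in\sigma}E_v$
is a weak equivalence. Its pullback along the fibration
$\prod W_v\to\prod E_v$ is a weak equivalence from the space of labelled
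systems in the class $\sigma$ to $\prod_{v\in\sigma}W_v$. These maps commute
with faces.
\end{proof}

\section{$k$-triviality and the stability theorem}\label{sec:thm}

\subsection{$k$-triviality}

\begin{defn}\label{def:triv}
Let $k,c\ge1$. Say that $\theta$ is \emph{$k$-trivial} if every
$\theta$-structure on a decorated surface with $n=k-1$ and $u=0$ has an
admissible arc. No condition is placed on the complement of this arc. Say that
$\theta$ is \emph{surjective from $c$} if every basic map of complexity at
least $c$ is onto on $\pi_0$.
\end{defn}

By Lemma \ref{lem:layers} with $p=1$, the second condition says that $D(S)$ has
an admissible vertex for every $\theta$-structure on a decorated $S$ with
$n(S)\ge c$. In particular,
\begin{equation}\label{eq:formal}
\text{surjective from }c\ \Longrightarrow\ (c+1)\text{-trivial}.
\end{equation}

\begin{lem}\label{lem:absorb}
Let $\theta$ be $k$-trivial, let $S$ be decorated with a $\theta$-structure,
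and let $\rho\in D(S)$ have $k$ vertices. Then there is an admissible vertex
$w$ of $D(S)$ such that $D_\rho\subset D_w$.
\end{lem}

\begin{proof}
Let $J_i$ be the terminal segment of $I_i$ which starts just before the ends of
$\rho$. Let $U$ be a thin regular neighbourhood of $J_0\cup J_1\cup\rho$. In
case $(-)$, include also the boundary arc joining the terminal ends of $I_0$
and $I_1$. Then $U$ is decorated by $J_0$ and $J_1$. Cutting it along $\rho$
leaves two marked discs in case $(+)$ and one in case $(-)$. So $U$ has $u=0$
and $n=k-1$, and it contains an admissible arc $w$.

Any $\sigma\in D_\rho$, including the empty one, can be represented outside
$U$, and then precedes $w$ at both ends. The complement of $\sigma\cup U$ is
connected, and is non-orientable in case $(-)$. Each component of
$U\setminus w$ contains a side of $w$. Since $\nu$ points forward at one end of
$w$ and backward at the other, that component contains the initial point of
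$J_0$ or of $J_1$, where it adjoins the complement of $\sigma\cup U$. Hence
$\sigma\cup w$ is a disordered system.
\end{proof}

It follows that a $k$-trivial structure is surjective from $k$.

\subsection{The stability theorem}

\begin{thm}\label{thm:main}
Let $\theta$ be $k$-trivial and surjective from $c$, where $c\ge\min(k,2)$. Put
\[ m:=\max(k+1,3),\qquad f(n):=\lfloor(n-c)/m\rfloor. \]
\begin{enumerate}[(i)]
\item A basic map of complexity $n$ is onto on homology in degrees $*\le f(n)$
and an isomorphism in degrees $*\le f(n)-1$.
\item In case $(-)$, the maps $\alpha(g)$ and $\beta(g)$ are isomorphisms in
degrees $*\le f(g)-1$.
\item Put $s=f(2g+1)$ in case $(+)$ and $s=f(g)-1$ in case $(-)$. Then
$\gamma(g)$ is an isomorphism in degrees $*\le s$ and onto in degree $s+1$. It
is onto in all degrees if its target surface has boundary.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:qual}]
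If $H_0$ stabilises then $\theta$ is surjective from some $c\ge2$. By
\eqref{eq:formal}, Theorem \ref{thm:main} applies with $k=c+1$. Any
stabilisation $S\subset S'$ is obtained by attaching $1$-handles and then
$2$-handles, none of which lowers the genus. As $f$ tends to infinity, the
result follows.
\end{proof}

If $\Fr$ is simply connected, every arc is admissible and we may take $k=c=1$.
Moreover, every boundary circle can then be capped by a disc with
$\theta$-structure, so $\beta$ is split injective on homology. This gives the
ranges of Section \ref{sec:quant}.

\subsection{Comparison with the original ranges}

The notion of $k$-triviality in \cite[Definitions 6.1 and 6.2]{RW} concerns a
cobordism $U$ with $k$ handles and a cobordism $W$ with one handle, both with
arbitrary $\theta$-structures. After removing its fixed strips and discarding
trivial components, $U$ is the decorated surface with $n=k-1$ and $u=0$; see
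the description following those definitions. Condition (ii) there says that $W$
splits off the outgoing end of $U$, away from the strips. When $W$ has the
constant structure, its cocore is an admissible arc. So that notion implies
ours, in both cases.

\emph{Orientable surfaces.} Suppose that $\theta$ is $k$-trivial and stabilises
at genus $h$ in the sense of \cite{RW}. The ranges for $\alpha(g)$ and
$\beta(g)$ given there are the functions $F$ and $G$ of \cite[\S 6.6]{RW}.
\begin{itemize}
\item If $k\ge2$ and $h\ge1$, take $c=2h$. Then $f(2g+2)=F(g)$ and
$f(2g+1)=G(g)$ for $g\ge h$.
\item If $k=1$ or $h=0$, take $k=c=1$. (The condition $h=0$ includes
$1$-triviality, as its case of two discs.) We obtain
$\lfloor(2g+1)/3\rfloor$ and $\lfloor2g/3\rfloor$, which bound $F(g)$ and
$G(g)$ for all $h$ and $k$.
\end{itemize}

\emph{Non-orientable surfaces.} Suppose that $\theta$ is $k'$-trivial and
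stabilises at genus $h'$ for projective planes, with range $H'$ as in
\cite[\S 6.7]{RW}.
\begin{itemize}
\item If $k'\ge2$ and $h'\ge3$, take $k=k'$ and $c=h'-1$. Then $f(g)=H'(g)$
for $g\ge h'-1$.
\item If $k'=1$ or $h'=1$, take $k=c=1$, so that $f(g)=\lfloor(g-1)/3\rfloor$.
(The condition $h'=1$ includes $1$-triviality, as its genus zero case.)
\item If $h'=2$ and $k'\ge2$, take $k=c=2$ using \eqref{eq:formal}, so that
$f(g)=\lfloor(g-2)/3\rfloor$.
\end{itemize}
The recursion defining $H'$ shows that $H'(g)\ge d\ge1$ forces $g\ge3d$, and
forces $g\ge(k'+1)d+1$ if $k'\ge2$. So $f(g)\ge H'(g)$ whenever $H'(g)\ge1$,
unless $k'=1$ or $h'=k'=2$. In those two cases $f(g+1)\ge H'(g)$.

Finally, where $F$, $G$ or $H'$ takes the value $0$, the assertion of \cite{RW}
about basic maps is part of its hypothesis, and the assertion about $\gamma$
follows from Proposition \ref{prop:gamma}.

\section{Proof of Theorem \ref{thm:main} (i)}\label{sec:basic}

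Fix a decorated surface $S$ of complexity $n$ and a $\theta$-structure $\ell$
on it. For $\tau\in D(S)$ put $K_\tau:=D_\tau[L]$.

\begin{prop}\label{prop:key}
If $n-|\tau|\ge c+md$ then $\oH_d(K_\tau)=0$.
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$ we need an admissible vertex of
$D(S\setminus\tau)$, which exists as $\theta$ is surjective from $c$. Let
$d\ge1$. We first prove the following.

\smallskip
$(*)$ \emph{If $n-|\tau|\ge c+md-(k-1)$, then $\oH_d(K_\tau)$ is generated by
the images of the groups $\oH_d(K_{v\cup\tau})$, for vertices $v$ of $D_\tau$.}
\smallskip

Let $CL_v$ be the cone on $L_v$, with apex $*_v$, and put $Y=D_\tau[CL]$. Cones
are contractible, even when $L_v$ is empty, so
$Y\simeq D_\tau\cong D(S\setminus\tau)$. Our assumptions on $c$ and $m$ give
$c+(m-3)d\ge k$, and hence $n-|\tau|\ge3d+1$. By Proposition
\ref{prop:disordered}, $\oH_d(Y)=0$.

A simplex of $Y$ lies over an ordered simplex $v_1<\dots<v_p$ of $D_\tau$. If
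it contains no apex, let its tail be empty. Otherwise take the least $i$ for
which it contains $*_{v_i}$, and let its tail consist of all its vertices over
$v_i,\dots,v_p$. This choice satisfies the conditions of Lemma
\ref{lem:tails}, and $Y_\emptyset=K_\tau$. A tail $t$ with $q$ vertices lies
over a simplex $\rho$ with $|\rho|\le q$, and $Y_t=K_{\rho\cup\tau}$. If
$q\ge2$ then $m(q-1)\ge k+q-1$, so
\[ n-|\rho\cup\tau|\ \ge\ c+md-(k-1)-q\ \ge\ c+m(d+1-q). \]
Thus $\oH_{d+1-q}(Y_t)=0$ by induction, and Lemma \ref{lem:tails} gives $(*)$.

Now suppose that $n-|\tau|\ge c+md$. We may apply $(*)$ $k$ times in
succession. So $\oH_d(K_\tau)$ is generated by the images of the groups
$\oH_d(K_{\rho\cup\tau})$, for $\rho\in D_\tau$ with $|\rho|=k$. For such a
$\rho$, apply Lemma \ref{lem:absorb} to $S\setminus\tau$ to obtain an
admissible $w$. Then $K_{\rho\cup\tau}$ lies in the star in $K_\tau$ of any
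vertex of $L_w$. Its inclusion is nullhomotopic, so all these images are zero.
\end{proof}

To prove Theorem \ref{thm:main} (i) we show, by induction on $d$ and for all
decorated $S$ at once, that $H_d(X_0,X_1)=0$ when $n\ge c+md$. Proposition
\ref{prop:key} with $\tau=\emptyset$, Lemma \ref{lem:fibre} and
\eqref{eq:serre} give $H_d(TX)=0$.

Let $T^j\subset TX$ consist of the columns $p\le2j+1$. Then $T^j/T^{j-1}$ is
the mapping cone of the alternating sum of the faces $X_{2j+1}\to X_{2j}$,
shifted up by $2j$. We claim that $H_{d+1}(T^j/T^{j-1})=0$ for $j\ge1$. This is
clear if $2j>d+1$. Otherwise $2j+1\le n$, and by Lemma \ref{lem:faces} the
alternating sum, having an odd number of terms, induces $\pm d_1$ on homology.
By Lemma \ref{lem:layers} this is a basic map of complexity
\[ n-2j\ \ge\ c+m(d+1-2j). \]
By induction it is onto in degree $d+1-2j$ and injective in degree $d-2j$,
which proves the claim. Hence $H_d(X_0,X_1)=H_d(T^0)$ injects into
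$H_d(TX)=0$. \qed

\section{Proof of Theorem \ref{thm:main} (ii)}\label{sec:nonor}

We are in case $(-)$. Let $S'$ be obtained from a surface $S$ of genus $g$ by
attaching a $1$-handle. Form $S_j\subset S'_j$ by successively attaching $j$
M\"obius bands with $\theta$-structure, in a boundary interval away from the
handle. By part (i), the maps $\M(S)\to\M(S_j)$ and $\M(S')\to\M(S'_j)$ are
isomorphisms in degrees $*\le f(g)-1$. Letting $j$ grow, it suffices to prove
the following.

\begin{prop}
For each $d$ there is a genus beyond which $H_d(\M(S'),\M(S))=0$ for every
$1$-handle attachment.
\end{prop}

\begin{proof}
We use induction on $d$. Maps of type $\mu$ are covered by part (i).

\emph{Type $\alpha$.} Choose a path embedded in $S$ between the two circles
which the handle joins. A neighbourhood of the path and these circles is a pair
of pants $P$. As $S$ is non-orientable, we can choose the path so that the
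union of $P$ and the handle is non-orientable. This union is then a Klein
bottle with two holes. Extend the boundary condition over $P$, using that $\Fr$
is path connected. The composite
\[ \M(S\setminus P)\overset{\beta}{\lra}\M(S)\overset{\alpha}{\lra}\M(S') \]
is also a composite of two maps of type $\mu$, so for large $g$ it is an
isomorphism in degrees $*\le d$. By induction $\beta$ is onto in degree $d-1$.
Hence $\alpha$ is onto in degree $d$ and injective in degree $d-1$.

\emph{Type $\beta$.} On the circle carrying the handle, choose oppositely
directed intervals $I_0$ and $I_1$ which separate its two feet. In $S'$ they
lie on different circles. Attach the M\"obius bands next to $I_0$. Let
$E_\bullet\subset E'_\bullet$ be the spaces of \emph{all} systems, without
labels, in $S_j\subset S'_j$, and let $X(j)$ and $X'(j)$ be the associated
Borel constructions of Lemma \ref{lem:compare}.

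By Gramain's theorem, the fibres of these resolutions have homology
$\oH_*(\cA(S_j))$ and $\oH_*(\cA(S'_j))$. The latter vanishes in the colimit
over $j$ by Theorem \ref{thm:input} (c). So does the former, because
$\cA(S_j)\to\cA(S_{j+1})$ lands in the star of the arc which runs along the
boundary from $I_0$ to $I_1$, passing once through the new M\"obius band. By
\eqref{eq:serre}, the groups $H_d(TX'(j),TX(j))$ vanish in the colimit.

We check the hypotheses of Lemma \ref{lem:compare} for large $j$. By the
classification of surfaces, the type of a system of $p\le d+1$ arcs in either
surface is determined by the order of its ends along $I_1$, and every order
occurs. For $a\in E_p$, the surface $S'_j\setminus a$ is obtained by attaching
a $1$-handle to $S_j\setminus a$, which is non-orientable of genus at least
$g+j-2p$. So the required vanishing holds by induction when $q<d$. If $q=d$
then $p=1$. The arc $a$ is one-sided and its ends separate the feet of the
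handle, so cutting along it reverses the direction of one foot relative to the
other. The handle therefore has type $\mu$ on $S_j\setminus a$, and part (i)
applies.

Thus $H_d(\M(S'_j),\M(S_j))$ vanishes in the colimit. When $f(g)>d$, this
colimit is $H_d(\M(S'),\M(S))$.
\end{proof}

\section{Closing a boundary circle}\label{sec:closed}

Theorem \ref{thm:main} (iii) follows from parts (i) and (ii) and the next
proposition.

\begin{prop}\label{prop:gamma}
Suppose that all maps $\beta(g)$ are onto in degrees $*\le s$. Then every
$\gamma(g)\colon\M(S)\to\M(S')$ is an isomorphism in degrees $*\le s$ and onto
in degree $s+1$. If $\partial S'\ne\emptyset$, it is onto in all degrees.
\end{prop}

\begin{proof}
Suppose first that $\partial S'\neq\emptyset$, and take a collar on one of its
boundary circles. As $\Fr$ is path connected, we can deform the
$\theta$-structure in the interior of the collar until it contains a copy of
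the disc glued on by $\gamma$. Removing this disc gives a map $\beta(g)$ with
$\gamma\beta\simeq\mathrm{id}$. So $\gamma$ is always onto, and is injective
where $\beta$ is onto.

Now let $S'$ be closed. For a surface $V$, possibly punctured, let $E_p(V)$ be
the space of $p$ distinct ordered interior points with frames, which are to be
positive in case $(+)$. We claim that $TE(V)$ is acyclic. If $V$ has a boundary
circle or a puncture, the configurations which avoid a collar of it form a
levelwise equivalent subspace. Prefixing a fixed framed point in the collar is
a chain nullhomotopy of the inclusion of this subspace, which proves the claim.
If $V$ is closed, choose distinct points $x_1,\dots,x_N$. The open sets
$E_p(V\setminus x_i)$ cover $E_p(V)$ for $p<N$, and their intersections are the
spaces $E_p$ of punctured surfaces. By Mayer--Vietoris, $TE(V)$ is acyclic in
degrees $*\le N-2$, and $N$ is arbitrary.

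Apply Lemma \ref{lem:compare} to $E_\bullet(S)\subset E_\bullet(S')$ with
$d\le s+1$. There is one type for each $p$. For $p\ge1$ the map
$\M(S\setminus a)\to\M(S'\setminus a)$ is a map $\gamma(g)$ of the kind already
treated, so its relative homology vanishes in degrees $*\le s+1$. Both total
complexes are acyclic by \eqref{eq:serre}. Hence $H_d(\M(S'),\M(S))=0$.
\end{proof}

\appendix
\section{Complexes of unlabelled arcs}

We quote the following results, which involve neither orderings nor tangential
structures.

\begin{thm}[Harer, Wahl]\label{thm:input}\mbox{}
\begin{enumerate}[(a)]
\item Let $S$ be oriented of genus $g$ and decorated, with $I_0\cup I_1$
meeting $r$ boundary circles. Then $\cA(S)$ is $(2g+r-3)$-connected
\textup{(\cite{H}, \cite[Theorem 3.2]{W})}.
\item Let $S$ be non-orientable of genus $g$, and let $J\subset\partial S$ be
an interval. Let $\mathcal G(S,J)$ be the complex of isotopy classes of
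collections of disjoint one-sided arcs, with all ends in $J$ and with connected
non-orientable complement. Then $\mathcal G(S,J)$ is $(g-3)$-connected
\textup{\cite[Theorem 3.3]{W}}.
\item Let $S$ be non-orientable, with $I_0$ and $I_1$ on different circles.
Form $S_j$ by attaching $j$ M\"obius bands to the circle containing $I_0$. Then
$\operatorname{colim}_j\cA(S_j)$ is contractible
\textup{\cite[Theorem 3.5]{W}}.
\end{enumerate}
\end{thm}

The next proposition is the homological form of the connectivity theorem of
\cite{HVW} in case $(+)$, and of a corrected \cite[Theorem A.2]{RW} in case
$(-)$. The choice of tails is taken from those proofs.

\begin{prop}\label{prop:disordered}
If $S$ is decorated and $n(S)\ge3d+1$, then $\oH_d(D(S))=0$.
\end{prop}

\begin{proof}
We use induction on $d\ge0$. In case $(+)$ put $Y=\cA(S)$. In case $(-)$ put
$Y=\mathcal G(S,J)$, where $J$ consists of $I_0$, $I_1$ and the boundary arc
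joining their terminal ends. In both cases $Y$ is $(n(S)-2)$-connected, so
$\oH_d(Y)=0$.

Given a simplex $\sigma$ of $Y$, list the ends of its arcs twice, reading
forward from the initial point of $I_0$ and from that of $I_1$. Take the
longest sequence of distinct arcs with which both lists begin, and let
$t(\sigma)$ consist of the remaining arcs. This choice satisfies the conditions
of Lemma \ref{lem:tails}. We have $Y_\emptyset=D(S)$, and more generally
$Y_\tau\cong D(S\setminus\tau)$, where $S\setminus\tau$ is decorated by the
initial segments of $I_0$ and $I_1$. No tail has exactly one vertex.

Let $\tau$ be a tail with $q\ge2$ arcs. Cutting along it raises $\chi$ by $q$.
The first cut does not change $u$, and each later cut raises $u$ by at most
one. Therefore
\[ n(S\setminus\tau)\ \ge\ n(S)-(2q-1)\ \ge\ 3(d+1-q)+1, \]
and $\oH_{d+1-q}(Y_\tau)=0$ by induction. Lemma \ref{lem:tails} now gives
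$\oH_d(D(S))=0$.
\end{proof}

\end{document}
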